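\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}\newcommand{\MM}{\mathcal M}\newcommand{\BB}{\mathcal B}\newcommand{\GG}{\mathcal G}
\newcommand{\FF}{\mathcal F}\newcommand{\LL}{\mathcal L}\newcommand{\TT}{\mathcal T}
\newcommand{\bbk}{\mathbf K}\newcommand{\Bun}{\mathfrak B}\newcommand{\hM}{\widehat M}
\newcommand{\fg}{\mathfrak g}\newcommand{\fa}{\mathfrak a}\newcommand{\pD}{{}^p\!D}
\newcommand{\U}{\mathrm U}\newcommand{\SU}{\mathrm{SU}}\newcommand{\Gl}{\mathrm{Gl}}\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ad}{Ad}
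\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{An Atiyah--Jones theorem for singular monopoles\\ on the product of a circle and a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The moduli space of singular $\U(n)$ Hermitian--Einstein monopoles on the product of a circle and a Riemann surface is shown to have the homotopy type of the space of all gauge fields, in a range of degrees equal to the total Dirac charge less a constant. The genus, the rank, the weights and the positions of the singularities are arbitrary, subject only to the constraint coming from the determinant. For large charge the moduli space is non-empty, irreducible and normal, of the expected dimension. We compute its Betti numbers in the stable range, and show that the range is optimal up to the constant. The main step is to prove that a long Hecke correspondence is a fibration in low degrees.
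\end{abstract}

\section{Introduction}
Kapustin and Witten \cite{KW} explained that a Dirac singularity of a monopole on the product of an interval and a Riemann surface $\Sigma$ performs a Hecke modification. Charbonneau and Hurtubise \cite{CH} asked what the moduli space becomes when the interval is closed up into a circle. They found that irreducible monopoles on $S^1\times\Sigma$ correspond to stable pairs $(E,\rho)$, made of a holomorphic bundle and a meromorphic automorphism. Such pairs, now often called multiplicative Higgs bundles, also give the Sklyanin integrable systems \cite{HM} and the geometric side of the trace formula of Frenkel and Ng\^o \cite{FN}.

The correspondence does not tell us what the moduli space looks like. In genus one, it is smooth and of known dimension \cite{HM}. In higher genus, \cite[Sec.~5]{CH} builds some of its points, computes the tangent space there, and studies rank two through spectral curves. The local structure of the stack of pairs has since been studied, under ampleness hypotheses, by Wang \cite{Wang}.

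For the global topology there is a guiding principle, due to Atiyah and Jones \cite{AJ}: as the charge grows, the solutions of a self-duality equation should capture more and more of the topology of the space of all fields. For $\SU(2)$-monopoles on $\R^3$ this follows from the theorems of Donaldson \cite{Don} and Segal \cite{Segal}, and was studied by Morse theory by Taubes \cite{Taubes}; for other groups see \cite{BHMM2}, and for the asymptotic regions see \cite{PT}. For instantons it was proved on $S^4$ by Boyer, Hurtubise, Mann and Milgram \cite{BHMM}, and on ruled surfaces by Hurtubise and Milgram \cite{HMi}. On a closed three-manifold all the charge is carried by the singularities. There Pauly \cite{Pauly} computed the virtual dimension, and Esfahani \cite{Esf} built solutions on rational homology spheres by glueing. We know of no earlier theorem of Atiyah--Jones type on a closed three-manifold. We prove one here for $S^1\times\Sigma$.

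Let $\Sigma$ be compact of genus $g$, and let $n\ge2$. Fix points $p_i=(t_i,z_i)$, $i=1,\dots,N$, with the $z_i$ distinct and the $t_i$ distinct, and integer weights $\vec k_i=(k_{i1}\ge\dots\ge k_{in})$. Monopoles can only exist if the divisor $\sum_{i,a}k_{ia}z_i$ is principal, and \emph{we assume this throughout}. For a weight $\vec k$, set
\[
[\vec k]=\sum_{a<b}(k_a-k_b),\qquad \nu(\vec k)=\sum_{a\le n/2}(k_a-k_{n+1-a})-\epsilon(\vec k),
\]
where $\epsilon=0$ for odd $n$ and $\epsilon=\lfloor (k_{n/2}-k_{n/2+1})/2\rfloor$ for even $n$. Thus $\nu(\vec k)\ge(k_1-k_n)/2$, and the unit charges $(1,0,\dots,0)$ and $(0,\dots,0,-1)$ have $\nu=1$. Put
\[
d=\sum_i[\vec k_i],\qquad \nu=\sum_i\nu(\vec k_i),\qquad C=11(g+1)n^2 .
\]
We call $\nu$ the \emph{total charge}.

Let $\MM$ be the moduli space of irreducible $\U(n)$ Hermitian--Einstein monopoles with these singularities and of degree $k_0$ on $\{0\}\times\Sigma$. It carries the complex structure, and so the topology, given by the bijection of \cite{CH}. Let $\BB$ be the classifying space of the gauge group modulo scalars, the usual model for the space of all irreducible fields modulo gauge. Let $\MM_0$ and $\BB_0$ be the versions with fixed determinant. A map is \emph{$m$-connected} if it is bijective on $\pi_k$ for $k<m$ and surjective for $k=m$.

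\begin{theorem}\label{thm:main}
Suppose that $\nu>C$. Then, for every $k_0$ and all positions of the singularities:
\begin{itemize}
\item $\MM$ is non-empty. It is an irreducible, normal, local complete intersection of complex dimension $g+1+d$, whose singular locus has codimension at least $\nu-C$.
\item The natural maps $\MM\to\BB$ and $\MM_0\to\BB_0$ are $(\nu-C)$-connected.
\end{itemize}
\end{theorem}

For example, take $n=2$ and $N$ singularities of unit charge. Then $\MM_0$ has real dimension $2N$, and the theorem reaches the middle dimension, up to the constant. In degrees below $N-C$, the Betti numbers of $\MM_0$ are the coefficients of
\begin{equation}\label{eq:rank2}
\frac{(1+x^2)^{N-1}(1+x^3)^{2g+1}}{(1-x^2)^{2g+1}}.
\end{equation}
The coefficient of $\nu$ in Theorem \ref{thm:main} is best possible.

\begin{theorem}\label{thm:sharp}
Let $g\le1$ and $n\ge2$. There are configurations of unit charges, with $\nu$ arbitrarily large, for which $\MM\to\BB$ is not $(\nu+1)$-connected.
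\end{theorem}

We have not tried to optimise $C$, and we do not claim that the range is optimal for each individual choice of weights. In particular, the correction $\epsilon$ may be an artefact of the proof.

The idea is the following. The stack of pairs is the intersection of a Hecke correspondence with the diagonal, while $\BB_0$ is, up to the centre, their homotopy intersection. The two would agree if the correspondence were a fibration over the product of two copies of the stack of bundles. Its critical points are the modifications that preserve a Higgs field, and this is a condition of codimension about $\nu$. Vanishing cycles turn that into a statement about cohomology.

This is a topological counterpart of the equidistribution of Hecke points \cite{COU}, and it owes much to the geometric Langlands program. That Hecke functors move singular supports by modifying Higgs fields is well known; see \cite{NY}. Gaitsgory \cite{Gai}, and F{\ae}rgeman and Raskin \cite{FR}, proved that Hecke functors are $t$-exact modulo certain degenerate sheaves. In rank two and with coefficients of characteristic zero, our Proposition \ref{prop:lisse} is a close relative of their results. Perversity is applied to the Ramanujan conjecture in \cite{ST}; see also \cite{GLR}. We do not use these theorems. We need all ranks, torsion coefficients and bounds uniform in the bundle, and we obtain them directly.

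Section two contains the definitions, and sections three through five the proof of Theorem \ref{thm:main}. The sixth section computes the Betti numbers and proves Theorem \ref{thm:sharp}. The seventh gives an application to monopoles on an interval.

\section{Definitions}
Dimensions of varieties are complex. We write $K$ for the canonical bundle of $\Sigma$, $\End_0$ for traceless endomorphisms, and $e=n^2-1$.

\subsection{Weights and lattices}
For $\mu\in\R^n$, let $\mu^+$ be its decreasing rearrangement. Put $[\mu]=[\mu^+]$ and $\kappa(\mu)=\sum_{a\le n/2}(\mu^+_a-\mu^+_{n+1-a})$, and for integral $\mu$ put $\nu(\mu)=\nu(\mu^+)\le\kappa(\mu)$. We write $\mu\le\lambda$ if $\mu^+$ is below $\lambda$ in the dominance order.

\begin{lemma}\label{lem:weights}
Let $\lambda\in\Z^n$ be decreasing, and let $\mu\le\lambda$.
\begin{enumerate}
\item $\nu(\lambda)=\min_{m\in\Z}\max_b\sum_{a\ne b}|\lambda_a-m|$.
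\item If $\mu$ is integral, then $[\mu]-\nu(\mu)\le[\lambda]-\nu(\lambda)$.
\item If the entries of $\mu$ are divided into two or more non-empty blocks $\mu^{(j)}$, then $\sum_j[\mu^{(j)}]\le[\lambda]-\nu(\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), pair off $\lambda_a$ with $\lambda_{n+1-a}$. The minimum is reached at the median for odd $n$, and at an integer nearest to the midpoint of the two middle entries for even $n$.

For (2), one passes from $\lambda$ to $\mu^+$ through decreasing sequences by moving one unit at a time to a later entry. Each move lowers $[\,\cdot\,]$ by at least $2$ and, by (1), lowers $\nu$ by at most $2$.

For (3), a real number with $j$ entries of $\mu$ above it and $n-j$ below it separates at least $\min(j,n-j)$ couples of entries from different blocks. Integrating over $\R$ gives $[\mu]-\sum_j[\mu^{(j)}]\ge\kappa(\mu)$. Now $[\mu]-\kappa(\mu)=\sum c_a\mu_a^+$ with $c_1\ge\dots\ge c_n$, so it is at most $[\lambda]-\kappa(\lambda)$.
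\end{proof}

Let $O=\C[[z]]$ and $z^\lambda=\diag(z^{\lambda_a})$. The lattices of \emph{type} $\lambda$ in $\C((z))^n$ form the orbit $\Gr^\lambda=\Gl_n(O)z^\lambda O^n$. It is smooth of dimension $[\lambda]$, and is a bundle of affine spaces over a flag manifold $\mathrm{Fl}^\lambda$. Its closure $\Gr^{\le\lambda}$ is projective, and is the union of the $\Gr^\mu$ with $\mu\le\lambda$.

\subsection{Monopoles and stable pairs}
A \emph{pair} is a holomorphic bundle $E$ on $\Sigma$ with a meromorphic automorphism $\rho$ that is holomorphic and invertible away from the $z_i$. Invariant subbundles, quotients, duals and tensor products of pairs are pairs. We give $K$ the identity automorphism, and write $H^0_\rho$ for invariant sections. If the circle has length $T$, the degree of a pair is
\[
\delta(E)=\deg E-\sum_i\frac{t_i}{T}\ord_{z_i}\det\rho .
\]
Slope and stability are defined from $\delta$, by testing on invariant subbundles. Harder--Narasimhan filtrations exist as usual, and a non-zero morphism of semistable pairs cannot lower the slope.

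The pair has \emph{type} $\bbk$ if the lattice $\rho E$ has type $\vec k_i$ at each $z_i$. Equivalently, $\rho=F(z)z^{\vec k_i}G(z)$ near $z_i$, with $F,G$ invertible. In families, we require $\rho E$ to define a morphism to $\Gr^{\vec k_i}$; then $F$ and $G$ can locally be chosen holomorphic in the parameters.

\begin{theorem}[{\cite[Thm.~1.1 and Sec.~3.3]{CH}}]\label{thm:CH}
Scattering around the circle is a bijection from $\MM$ to the set of isomorphism classes of stable pairs of rank $n$, type $\bbk$ and with $\deg E=k_0$. The pair of any Hermitian--Einstein monopole with Dirac singularities is polystable.
\end{theorem}

The endomorphism bundle of a monopole is a monopole. Hence $\End_0E$ is a semistable pair of degree zero whenever $(E,\rho)$ is stable.

Just as for Higgs bundles \cite{Nit}, stability is open, stable pairs are simple, and they form a separated algebraic space of finite type, which we identify with $\MM$. (They form a bounded family because a step of the Harder--Narasimhan filtration of the bundle $E$ that is followed by a large drop in slope is $\rho$-invariant.)

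Fix a meromorphic function $f$ with divisor $\sum k_{ia}z_i$, and a line bundle $\Lambda$ of degree $k_0$. The map $(\det E,\det\rho/f)\colon\MM\to\Pic^{k_0}\times\C^*$ is a fibre bundle, since one can tensor $E$ by line bundles and rescale $\rho$. Its fibre over $(\Lambda,1)$ is $\MM_0$.

Let $D_s=-\sum_i(k_{i,n-s+1}+\dots+k_{in})z_i$ and $A=\bigoplus_{s=1}^{n-1}H^0(\OO(D_s))$. The characteristic polynomial of a pair of type $\bbk$ with $\det\rho=f$ is
\[
\chi_a(y)=y^n-a_1y^{n-1}+\dots+(-1)^na_n,\qquad a=(a_1,\dots,a_{n-1})\in A,\quad a_n=f.
\]

\begin{lemma}\label{lem:section}
If $\chi_a$ has no repeated factor, it is the characteristic polynomial of a pair of type $\bbk$ with $\deg E=k_0$. This pair can be made to depend holomorphically on $a$ near the given point.
\end{lemma}
\begin{proof}
Take $E=\OO v_1\oplus\OO(D_1)v_2\oplus\dots\oplus\OO(D_{n-1})v_n$, with $\rho v_1=\sum_s(-1)^{s-1}a_sv_s$ and $\rho v_{s+1}=v_s$. In local generators at $z_i$, row $s$ of $\rho$ is divisible by $z^{k_{i,n+1-s}}$, and after these divisions the matrix is invertible. So the type is $\bbk$. Tensor by a line bundle to make $\deg E\ge k_0$. Then lower the degree, one unit at a time, by passing to the kernel of an eigencovector of $\rho$ at a point where the eigenvalues are distinct.
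\end{proof}

\subsection{The gauge group}\label{sec:gauge}
By Lemma \ref{lem:section} with $a=0$, we can fix a pair $(E_\circ,\rho_\circ)$ of type $\bbk$ with determinant $(\Lambda,f)$. Let $\Gamma$ be the group of continuous automorphisms of $E_\circ$, and set
\[
\Gamma_\rho=\{(\gamma,\gamma')\in\Gamma^2\mid\gamma\rho_\circ=\rho_\circ\gamma'\},\qquad
\GG=\{\gamma\colon[0,T]\to\Gamma\mid(\gamma_0,\gamma_T)\in\Gamma_\rho\}.
\]
A superscript $1$ denotes the subgroup of determinant one. We define $\BB=B(\GG/\C^*)$ and $\BB_0=B(\GG^1/\boldsymbol\mu_n)$, where $\boldsymbol\mu_n$ is the group of $n$-th roots of unity.

To see that $\GG$ is the gauge group, slide the $p_i$ to $t=0$. The bundle of the monopole is then $[0,T]\times E_\circ$, with its ends glued by $\rho_\circ$ away from the $z_i$. The group $\GG$ consists of the automorphisms of this bundle that stay continuous at $p_i$, in the holomorphic gauge on either side.

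On a disk around $z_i$, the homotopy $\gamma(z)\mapsto\gamma(sz)$ contracts the elements of $\Gamma_\rho$ onto the parabolic subgroup fixing a point of $\mathrm{Fl}^{\vec k_i}$. This has two consequences. First, $\GG$ is homotopy equivalent to the group of unitary gauge transformations whose limit at each $p_i$ commutes with $\diag(\vec k_i)$. Second, $\Gamma^1_\rho$ is weakly equivalent to the subgroup of $\Gamma^1$ fixing a flag at each $z_i$. The group $\Gamma^1$ is connected and $\pi_1\Gamma^1=\Z$, so $B\Gamma^1$ and $B\Gamma^1_\rho$ are simply connected.

A \emph{frame} of a pair $(E,\rho)$ of type $\bbk$ and degree $k_0$ is a path of continuous isomorphisms $\gamma_t\colon E_\circ\to E$ with $\gamma_0\rho_\circ=\rho\gamma_T$. Frames exist locally in families. Indeed, with the factorisations of $\rho$ and $\rho_\circ$ normalised by $\det F=\det F_\circ=1$, choose $\gamma_0$ equal to $FF_\circ^{-1}$ near each $z_i$. Then $\gamma_T=\rho^{-1}\gamma_0\rho_\circ$ is continuous, $\det\gamma_T/\det\gamma_0$ is constant, and the two can be joined because $\Gamma^1$ is connected. Thus the frames modulo scalars form a principal $\GG/\C^*$-bundle over $\MM$. Its classifying map is the natural map $\MM\to\BB$. Frames of determinant one give $\MM_0\to\BB_0$.

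\subsection{A finite-dimensional model}\label{sec:model}
Let $\Bun$ be the stack of rank $n$ bundles with an isomorphism $\det E\cong\Lambda$. It is smooth of dimension $b=e(g-1)$, and its cotangent vectors at $E$ are the \emph{Higgs fields} $\psi\in H^0(\End_0E\otimes K)$.

Fix $x_0\in\Sigma$ and integers $p\gg\ell\gg0$. Let $Q$ be the smooth variety of points $E$ of $\Bun$ with $H^1(E(\ell x_0))=0$, together with a surjection $\OO^p\to E(\ell x_0)$. We write $E_q$ for the bundle at $q\in Q$, and $r$ for the relative dimension of the smooth map $Q\to\Bun$. Set
\begin{align*}
S&=Q\times Q,\qquad\qquad I=Q\times_{\Bun}Q,\\
X&=\{(q,q',\rho)\mid\rho\colon E_{q'}\dashrightarrow E_q\text{ of type }\bbk,\ \det\rho=f\}.
\end{align*}
These are smooth and connected, of dimensions $2b+2r$, $b+2r$ and $b+d+2r$. Both projections $X\to Q$ are smooth. We have maps $h\colon X\to S$ and $\iota\colon I\to S$.

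The fibre product $\hM=X\times_SI$ parameterises pairs of type $\bbk$ with fixed determinant, equipped with two surjections. It is smooth of relative dimension $2r$ over the stack of such pairs, and contains every stable one. Let $P\supset\hM$ be the homotopy fibre product of $h$ and $\iota$.

\begin{lemma}\label{lem:approx}
For $p\gg\ell\gg0$, the maps $Q\to B\Gamma^1$, $I\to B\Gamma^1$ and $X\to B\Gamma^1_\rho$ are as highly connected as we wish. So is a map $P\to B\GG^1$ whose restriction to $\hM$ classifies the frames.
\end{lemma}
\begin{proof}
The stack $\Bun$ has the homotopy type of $B\Gamma^1$ \cite{AB}. One obtains $Q$ from it by deleting a closed substack of large codimension, passing to a vector bundle, and deleting a subset of large codimension in each fibre; compare \cite{Kir}. One obtains $I$ from $Q$ in the same way, and $X$ from the bundle $\{(q,\rho E_{q'})\}$ over $Q$ with fibre $\prod\Gr^{\vec k_i}$. The last bundle is homotopy equivalent to the corresponding bundle of flags, which approximates $B\Gamma^1_\rho$ by Section \ref{sec:gauge}.

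So the associated principal bundles over $X$, $S$ and $I$ have highly connected total spaces. Their homotopy fibre product is then highly connected, and it is a principal bundle over $P$. Its group consists of couples of paths in $\Gamma^1$ that start at a point of $\Gamma^1_\rho$ and have a common end. Concatenation identifies this group with $\GG^1$, and the part of the bundle over the constant paths with the frames.
\end{proof}

None of our estimates will depend on $\ell$ or $p$.

\section{Hecke modifications and Higgs fields}
\subsection{Lattices preserved by a Higgs field}
\begin{lemma}\label{lem:local}
Let $\psi\in\mathfrak{sl}_n(O)$ vanish to order exactly $v$. The lattices in $\Gr^{\le\lambda}$ preserved by $\psi$ form a set of dimension at most $[\lambda]-\nu(\lambda)+(n-1)v$.
\end{lemma}
\begin{proof}
The set depends only on $\psi$ modulo $z^M$, for $M$ large. Since $\Gr^{\le\lambda}$ is projective, its dimension is upper semicontinuous in $\psi$. It is unchanged by conjugating $\psi$, rescaling $\psi$ or rescaling $z$. These operations degenerate $\psi$ first to its leading term, and then to $z^vu\otimes w$, where $u$ is a constant vector, $w$ a constant covector, and $w(u)=0$. We can therefore assume $\psi=z^vu\otimes w$. By Lemma \ref{lem:weights}(2), it suffices to show that the preserved lattices have codimension at least $\nu(\mu)-(n-1)v$ in each $\Gr^\mu$.

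The group $\Gl_n(O/z^M)$ acts transitively on $\Gr^\mu$. It also acts transitively on the set $J$ of couples $(u,w)$ over $O/z^M$ with $u(0)\neq0$, $w(0)\ne0$ and $w(u)=0$, which has dimension $(2n-1)M$. So we may fix the lattice $z^\mu O^n$, and compute the codimension in $J$.

The lattice is preserved when $v+\ord u_a+\ord w_c\ge\mu_a-\mu_c$ for all $a,c$. Put $m=\max_a(\mu_a-\ord u_a)$, which takes finitely many values. Then $u_a$ is divisible by $z^{\alpha_a}$ and $w_a$ by $z^{\beta_a}$, where
\[
\alpha_a=\max(\mu_a-m,0),\qquad\beta_a=\max(m-v-\mu_a,0),\qquad\alpha_a+\beta_a\ge|\mu_a-m|-v .
\]
These conditions define a vector space of dimension $2nM-\sum_a(\alpha_a+\beta_a)$, in which $w(u)=0$ defines a cone. Fix an index $c$, and intersect the cone with the subspace where only $u_c$ and $w_c$ are non-zero. The equation becomes $u'w'=0$ modulo $z^{M-\alpha_c-\beta_c}$, which has codimension $M-\alpha_c-\beta_c$. Every component of a cone contains the origin, so the cone has at least this codimension. The codimension in $J$ is thus at least $\sum_{a\ne c}(\alpha_a+\beta_a)$, for every $c$. Now apply Lemma \ref{lem:weights}(1).
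\end{proof}

\subsection{The direct image in low degrees}
Sheaves have coefficients in an arbitrary field, local systems have finite rank, and $\pD$ is the perverse $t$-structure. We use the following facts from \cite[Secs.~8.5, 8.6, 10.3]{KS}.
\begin{itemize}
\item The vanishing cycle functor $\Phi_u$ of a holomorphic function $u$, suitably shifted, is $t$-exact. It commutes with proper direct images and smooth pull-backs.
\item A proper map whose fibres meet the support of a complex in dimension at most $m$ lowers its perverse degrees by at most $m$.
\item The singular support of a constructible complex is a finite union of closures of conormal bundles. It misses an open set $\Omega$ of covectors if $\Phi_u$ vanishes at $s$ whenever $du(s)\in\Omega$. A perverse sheaf with singular support in the zero section is a shifted local system.
\end{itemize}

Say that a morphism $j\colon V\to V'$, with $V$ smooth and connected, has \emph{defect at most $e'$} if $\dim V\times_{V'}V\le\dim V+e'$. The points with fibre of dimension at least $s$ then form a set of dimension at most $\dim V+e'-2s$. Hence, for a local system $\LL$ on $V$,
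\begin{equation}\label{eq:defect}
Rj_!\LL[\dim V]\in\pD^{\le e'}\qquad\text{and, by duality,}\qquad Rj_*\LL[\dim V]\in\pD^{\ge-e'}.
\end{equation}

\begin{lemma}\label{lem:inertia}
The locus in $\Bun$ where $h^0(\End_0E)\ge s$ has codimension at least $s-e$.
\end{lemma}
\begin{proof}
The Harder--Narasimhan stratum with ranks $n_a$ and decreasing slopes $\mu_a$ has codimension $c=\sum_{a<a'}n_an_{a'}(\mu_a-\mu_{a'}+g-1)$ \cite{AB}. A map from piece $a'$ to piece $a$ is zero if it vanishes at a point to order greater than $\mu_a-\mu_{a'}$. So $h^0(\End E)\le\sum_{a\le a'}n_an_{a'}(\mu_a-\mu_{a'}+1)\le c+n^2$.
\end{proof}

In particular, $\iota$ has defect at most $e$. Put $v_0=2g+n$ and
\[
\nu_0=\nu-(n-1)v_0-e-b .
\]

\begin{proposition}\label{prop:lisse}
Let $S_0\subset S$ be Zariski open, let $\LL$ be a local system on $h^{-1}(S_0)$, and set $\FF=Rh_*\LL$. For $k<\nu_0$, the perverse sheaf ${}^pH^k(\FF[\dim S])$ is a shifted local system on $S_0$.
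\end{proposition}
\begin{proof}
Let $\Xi\subset T^*Q$ be the closed set of covectors that are Higgs fields with $\sum_i\ord_{z_i}\psi>v_0$; it includes the zero section. We show that the singular support lies in $\Xi\times\Xi$, and then that this forces it into the zero section.

\emph{Factorisation.} Let $H$ be the variety of triples $(q,q',L)$, where $(q,q')\in S_0$ and $L=(L_i)$ is a collection of lattices of types at most $\vec k_i$ relative to $E_q$. Write $E_q(L)$ for the modified bundle, whose determinant is identified with $\Lambda$ by $f$. The map $h$ factors as $\pi\circ j$, where $j(q,q',\rho)=(q,q',\rho E_{q'})$ and $\pi\colon H\to S_0$ is projective. The fibre of $j$ is empty unless the $L_i$ have exactly the types $\vec k_i$. In that case it is the set of isomorphisms $E_{q'}\to E_q(L)$ of determinant one. By Lemma \ref{lem:inertia}, $j$ has defect at most $e$. Thus $\mathcal E=Rj_*\LL[\dim X]$ lies in $\pD^{\ge-e}$.

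\emph{The support of the vanishing cycles.} Let $u$ be holomorphic on an open set of $S_0$. We claim that if $\tau=(q,q',L)$ is in the support of $\Phi_{u\pi}\mathcal E$, then the partial differential $\partial_qu$ at $(q,q')$ is a Higgs field preserving every $L_i$.

Take a traceless endomorphism $\eta$ of $E_q(L)$, defined near $z_i$, and extend it to the bundles parameterised by a neighbourhood $H_0$ of $\tau$. For $s$ in a small disk $\Delta$, replace the lattice $E_q$ at $z_i$ by $\exp(s\eta)E_q$, keeping the bundle $E_q(L)$ fixed. Lifting this deformation through the smooth map $Q\to\Bun$ gives a map $\Psi\colon H_0\times\Delta\to H$ that is the identity for $s=0$. We can choose the lift so that the initial velocity of $q$ is any given vector with Kodaira--Spencer class $[\eta]\in H^1(\End_0E_q)$.

The deformation changes neither $E_q(L)$, nor $q'$, nor the type of $L$. So the pull-back of $X$ by $\Psi$ is a product with $\Delta$. The map $(\Psi,s)$ is a local isomorphism, so $\Psi$ is smooth, and $\Psi^*\mathcal E$ is pulled back from $H_0$. If the $s$-derivative of $u\pi\Psi$ at $(\tau,0)$ is non-zero, we can use $u\pi\Psi$ as the coordinate on $\Delta$, and there are no vanishing cycles at $\tau$.

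At a point of the support, $\partial_qu$ therefore kills all these velocities. Taking $\eta=0$ shows that it is a Higgs field $\psi$. Then $\operatorname{Res}_{z_i}\tr(\psi\eta)=0$ for all $\eta$, so that $\psi$ is regular on $E_q(L)$. This proves the claim.

\emph{The singular support.} Suppose that $\partial_qu\notin\Xi$ on the domain of $u$. By the claim and Lemma \ref{lem:local}, the support of $\Phi_{u\pi}\mathcal E$ meets the fibres of $\pi$ in dimension at most $d-\nu+(n-1)v_0$. Therefore
\[
\Phi_u(\FF[\dim X])=R\pi_*\Phi_{u\pi}\mathcal E\in\pD^{\ge-e-d+\nu-(n-1)v_0}.
\]
As $\dim X-\dim S=d-b$, this says that $\Phi_u(\FF[\dim S])\in\pD^{\ge\nu_0}$. For $k<\nu_0$, the sheaf ${}^pH^k(\FF[\dim S])$ thus has no vanishing cycles along $u$, and its singular support lies in $\Xi\times T^*Q$. Replacing $\rho$ by $\rho^{-1}$ exchanges the two factors and does not change $\nu$. So the singular support lies in $\Xi\times\Xi$.

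\emph{Conormal bundles in $\Xi\times\Xi$.} Let $W\subset S$ be smooth and irreducible, with conormal bundle in $\Xi\times\Xi$. Near a general point $(q,q')$, $W$ lies in a product of two Harder--Narasimhan strata. If $F$ is a step of the filtration of $E=E_q$, the sections of $\Hom(E/F,F)\otimes K$ are conormal to the stratum, hence to $W$.

Suppose that the slope drops by more than $1$ after $F$. Then $\Hom(F,(E/F)(x))=0$ for all $x\in\Sigma$, so $\Hom(E/F,F)\otimes K$ is globally generated, by Serre duality. A general section vanishes at no $z_i$ and is not in $\Xi$, a contradiction.

Hence the slopes of $E$ lie in an interval of length $n-1$. A non-zero Higgs field on $E$ then has at most $2g-2+n-1<v_0$ zeros, so the fibre of $\Xi$ at $q$ is zero. The same holds at $q'$, and so $W$ is open in $S$.
\end{proof}

\subsection{Comparison with the homotopy fibre product}
Local systems on $P$ need not come from $X$, which is simply connected. We remedy this as follows. Let $\Theta$ be the determinant of cohomology on $Q$, whose first Chern class generates $H^2(Q,\Z)\cong\Z$ \cite{AB}. Let $S^+\to S$ be the $\C^*$-bundle of isomorphisms $\Theta_{q'}\to\Theta_q$, and let $h^+\colon X^+\to S^+$ be the pull-back of $h$. The map $\iota$ lifts canonically to $S^+$, and $\hM$ and the homotopy type of $P$ are unchanged when formed over $S^+$. The space $S^+$ is simply connected, and $\pi_2I\to\pi_2S^+$ is onto. The exact sequence of the homotopy fibre product then gives
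\begin{equation}\label{eq:pi1}
\pi_1P\cong\pi_1X^+,\quad\text{a cyclic group.}
\end{equation}

\begin{proposition}\label{prop:compare}
Let $i\colon J\to S^+$ be a morphism of defect at most $e'$ from a smooth connected variety. Put $c=\dim S^+-\dim J$ and $m=\dim X^+-c$. Let $M_J$ and $P_J$ be the fibre product and the homotopy fibre product of $h^+$ and $i$. For each local system $\LL$ on $X^+$ there is an isomorphism
\[
H^k(P_J,\LL)\to H^{BM}_{2m-k}(M_J,\LL)\qquad\text{for }k<\nu_0-c-e'.
\]
On the open set of $M_J$ where $h^+$ and $i$ are transverse, it is restriction followed by Poincar\'e duality. If $\nu_0>c+e'$, then $M_J$ is a non-empty irreducible local complete intersection of dimension $m$.
\end{proposition}
\begin{proof}
Put $\sigma=\dim S^+$ and $\FF=Rh^+_*\LL$. Locally on $S^+$, this complex is the pull-back of one considered in Proposition \ref{prop:lisse}. So ${}^pH^k(\FF[\sigma])$ is a shifted local system for $k<\nu_0$.

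Replace $h^+$ by its path fibration, and let $\FF'$ be the direct image of $\LL$ under that fibration. Its cohomology sheaves are constant of finite rank, as $S^+$ is simply connected. Restriction to the constant paths gives a triangle $\FF'\to\FF\to\FF''$ with $H^*(S^+,\FF'')=0$.

Among perverse sheaves, shifted local systems are closed under subquotients and extensions. Thus ${}^pH^k(\FF''[\sigma])$ is a shifted constant sheaf for $k<\nu_0$. The first non-zero one would give a non-zero class in $H^k(S^+,\FF'')$. Therefore $\FF''[\sigma]\in\pD^{\ge\nu_0}$. If $\mathbb F$ is the field of coefficients, \eqref{eq:defect} now gives
\[
H^{k+2c}(J,i^!\FF'')=\Hom\bigl(Ri_!\mathbb F[\dim J],\FF''[\sigma][k+c]\bigr)=0\qquad\text{for }k<\nu_0-c-e'.
\]
In this range, $H^{k+2c}(J,i^!\FF')\to H^{k+2c}(J,i^!\FF)$ is an isomorphism. The source is $H^k(P_J,\LL)$, since $i^!\FF'=i^*\FF'[-2c]$. The target is $H^{BM}_{2m-k}(M_J,\LL)$, by base change for $i^!$ and $Rh^+_*$. The map is restriction to $M_J$, followed by the product with the pull-back to $X^+\times J$ of the Thom class of the graph of $i$. Where the maps are transverse, this pull-back is the Thom class of $M_J$.

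Finally, $P_J$ is connected. The cases $k\le0$ show that $M_J$ has dimension $m$, with exactly one component of that dimension. Locally, $M_J$ is cut out of $X^+\times J$ by $\sigma$ equations. So it has no smaller component, and is a local complete intersection.
\end{proof}

For $J=I$ we have $c=b+1$ and $e'=e$, and $\nu_0-c-e'\ge\nu-(3g+1)n^2$. With \eqref{eq:pi1}, we obtain:

\begin{corollary}\label{cor:BM}
If $\nu>C$, then $\hM$ is an irreducible local complete intersection of dimension $\hat d=d+2r$. For every local system $\LL$ on $P$, the map $H^k(P,\LL)\to H^{BM}_{2\hat d-k}(\hM,\LL)$ is an isomorphism for $k\le\nu-C$.
\end{corollary}

\section{Unstable and obstructed pairs}
We must now remove the pairs that are not stable, and control the singularities of what remains. Both estimates come from one bound on tangent spaces.

\subsection{First order deformations}
Let $w\in\hM$ have pair $(E,\rho)$. Let $\fg$ be the space of traceless meromorphic endomorphisms of $E$. For a subspace $\fa\subset\fg$ over $\C(\Sigma)$, let $\fa_E$ be the subbundle of $\End_0E$ that it defines.

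A first order deformation replaces the completed stalk $E_x$ by $(1+\varepsilon\alpha_x)E_x$, and $\rho$ by $(1+\varepsilon\beta)\rho$. Here $\alpha=(\alpha_x)$ is an ad\`ele with values in $\fg$, and $\beta\in\fg$. We may change $\alpha_x$ by a section of $\fg_E$, and $(\alpha,\beta)$ by $(\gamma,\gamma-\Ad_\rho\gamma)$ with $\gamma\in\fg$. In the trivialisation given by $\alpha_x$, the lattice $\rho E$ moves with velocity
\[
\theta_x=\beta+\Ad_\rho\alpha_x-\alpha_x\quad\text{modulo }\fg_{\rho E}.
\]
This velocity is zero away from the $z_i$, and is tangent to $\Gr^{\vec k_i}$ at $z_i$.

\begin{lemma}\label{lem:tangent}
Let $\fa$ be $\Ad_\rho$-invariant. For each $i$, let $V_i$ be a subspace of the tangent space to $\Gr^{\vec k_i}$ at $\rho E$ that contains the image of $\fa_E$. Consider the vectors in $T_w\hM$ that have a representative $(\alpha,\beta)$ with values in $\fa$ and with $\theta_{z_i}\in V_i$. They form a space of dimension at most
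\[
2r+\sum_i\dim V_i+h^0_\rho(\fa_E^*\otimes K).
\]
\end{lemma}
\begin{proof}
Let $\TT$ be the sheaf of meromorphic sections of $\fa$ that lie in $\fa_{\rho E}$ away from the $z_i$, and whose class modulo $\fg_{\rho E}$ lies in $V_i$ at $z_i$. It is a sheaf of $\C$-vector spaces containing $\fa_E+\fa_{\rho E}$. The representatives in question are the ad\`elic $1$-cocycles of the complex
\[
\Ad_\rho-1\colon\fa_E\to\TT .
\]
Since $\fa_{\rho E}\cong\fa_E$, its hypercohomology satisfies $h^1-h^0-h^2=\dim\TT/\fa_{\rho E}\le\sum\dim V_i$. We have $h^0\le h^0_\rho(\fg_E)$. The second hypercohomology is a quotient of the cokernel of $H^1(\fa_E)\to H^1(\fa_E+\fa_{\rho E})$, so $h^2\le h^0_\rho(\fa_E^*\otimes K)$ by Serre duality. Finally, the vectors in $T_w\hM$ giving the trivial deformation form a space of dimension $2r-h^0_\rho(\fg_E)$.
\end{proof}

Call the pair \emph{obstructed} if $H^0_\rho(\End_0E\otimes K)\ne0$. Taking $\fa=\fg$, we see that at an unobstructed point $\dim T_w\hM\le d+2r$, so that $h$ and $\iota$ are transverse there. For $g\le1$, stable pairs are unobstructed, by their slope if $g=0$ and because they are simple if $g=1$.

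\subsection{Pairs that are not stable}
\begin{proposition}\label{prop:unstable}
The locus in $\hM$ of pairs that are not stable has dimension at most $d+2r-\nu/2+2gn^2$.
\end{proposition}
\begin{proof}
Such a pair has an invariant filtration with at least two graded pieces $G_1,G_2,\dots$, semistable and of non-increasing slopes. Let $W$ be a component of the locus. The relative flag schemes of the universal bundle have countably many components. One of them therefore contains an irreducible variety $W'$, dominating $W$, in which these filtrations are Zariski dense. We work at such a filtration, chosen general in $W'$. Then $W'$ is smooth there, it submerses onto $W$, and the type $\mu_i^{(j)}$ of $\rho$ on $G_j$ at $z_i$ is locally constant.

Trivialise $E$ near $z_i$ compatibly with the filtration. Let $Y_i\subset\Gr^{\vec k_i}$ be the set of lattices whose graded pieces have the types $\mu_i^{(j)}$, and let $\mu_i$ be the concatenation of these types. Let $\mathcal N$ be the upper unipotent group. By \cite[Thm.~3.2]{MV}, the intersection of $\mathcal N(\C((z)))z^\mu O^n$ with $\Gr^\lambda$ is empty unless $\mu\le\lambda$, and then has dimension
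\[
\tfrac12[\lambda]+\tfrac12\sum_{a<a'}(\mu_a-\mu_{a'}).
\]
The set $Y_i$ fibres homogeneously over $\prod_j\Gr^{\mu_i^{(j)}}$, and its part over the open cell lies in this intersection for $\mu=\mu_i$. Hence
\[
\dim Y_i\le\tfrac12[\vec k_i]+\tfrac12\sum_j[\mu_i^{(j)}]+\tfrac12\sum_{j<l}\bigl(n_l\tr\mu_i^{(j)}-n_j\tr\mu_i^{(l)}\bigr),
\]
where $n_j$ is the rank of $G_j$ and $\tr$ is the sum of the entries. The last term disappears on summing over $i$, because the determinant of $\rho$ on $G_j$ is a meromorphic function. Lemma \ref{lem:weights}(3) then gives $\sum_i\dim Y_i\le d-\nu/2$.

Stratify $Y_i$ into smooth pieces invariant under the changes of trivialisation that preserve the filtration. Near our general point, $W'$ maps into a single stratum; let $V_i$ be its tangent space. Let $\fa$ be the subalgebra preserving the filtration. Every tangent vector to $W$ then satisfies the conditions of Lemma \ref{lem:tangent}.

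The graded pieces of $\fa_E^*$ are summands of the $\Hom(G_j,G_l)$ with $j\le l$. By semistability, a non-zero morphism $G_j\to G_l\otimes K$ has at most $2g-2$ zeros. These morphisms therefore form a space of dimension at most $2gn_jn_l$, and $h^0_\rho(\fa_E^*\otimes K)\le2gn^2$.
\end{proof}

\subsection{Obstructed stable pairs}
\begin{proposition}\label{prop:obstructed}
The locus in $\hM$ of obstructed stable pairs has dimension at most $d+2r-\nu+11gn^2$.
\end{proposition}
\begin{proof}
We can suppose $g\ge2$. Let $W$ be a smooth dense open subset of a component, small enough to carry a family of non-zero invariant Higgs fields $\psi$. We work at a general point of $W$. By stability, $\psi$ has at most $2g-2$ zeros. Let $\fa$ be its centraliser, and let $\mathcal I$ and $\mathcal Q$ be the image and cokernel of $\ad\psi\colon\fg_E\to\fg_E\otimes K$. The trace form identifies $\mathcal Q/\text{torsion}$ with $\fa_E^*\otimes K$.

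\emph{Two bounds from semistability.} The pair $\fg_E$ is semistable of degree zero. If $\overline{\mathcal I}$ is the saturation of $\mathcal I$, we thus have
\[
0\le\delta(\fa_E^*)=\delta(\mathcal I)\le\delta(\overline{\mathcal I})\le e(2g-2).
\]
So the torsion of $\mathcal Q$ has length at most $e(2g-2)$.

Next, the invariant sections of $\fa_E^*\otimes K$ generically generate a subbundle $G$ on which $\rho$ acts trivially. Quotients of $\fa_E^*$ are quotients of $\fg_E$, and have $\delta\geq0$. Hence $\deg G=\delta(G)\le\delta(\fa_E^*)+e(2g-2)$. A generically generated bundle has $h^0\le\deg+\operatorname{rank}$, and so
\[
h^0_\rho(\fa_E^*\otimes K)\le e(4g-3).
\]

\emph{The spaces $V_i$.} The Higgs field preserves $\rho E$. Trivialising near $z_i$, we get a map from $W$ to the variety of couples $(\psi\bmod z^M,L)$ with $L\in\Gr^{\vec k_i}$ preserved by $\psi$. Stratify this variety into smooth $\Gl_n(O)$-invariant pieces, on each of which the projection to $\psi$ has constant rank. Near our point, $W$ maps into one stratum. Let $V_i$ be the tangent space to the fibre of that stratum over $\psi$. It contains the image of $\fa_E$. By Lemma \ref{lem:local},
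\[
\sum\dim V_i\le d-\nu+(n-1)(2g-2).
\]

\emph{The tangent space to $W$.} A tangent vector gives $(\alpha,\beta)$ and a deformation $\psi+\varepsilon\dot\psi$, satisfying
\[
\dot\psi+[\psi,\alpha_x]\in\fg_E\otimes K\text{ at each }x,\qquad\Ad_\rho\dot\psi-\dot\psi+[\beta,\psi]=0 .
\]
The elements $\dot\psi+[\psi,\alpha_x]$ define a section of $\mathcal Q$, which is independent of the representative and linear in the vector. By the second equation, it is invariant modulo torsion. It therefore vanishes on a subspace of codimension at most $e(2g-2)+e(4g-3)$.

For a vector in this subspace, we can change the representative so that $\dot\psi=0$, and then so that $[\psi,\alpha_x]=0$ for all $x$. It follows that $[\beta,\psi]=0$. In the trivialisation given by $\alpha_{z_i}$ the Higgs field does not move, so $\theta_{z_i}\in V_i$. Lemma \ref{lem:tangent} now gives
\[
\dim W\le d+2r-\nu+(n-1)(2g-2)+e(2g-2)+2e(4g-3)\le d+2r-\nu+11gn^2.\qedhere
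\]
\end{proof}

\section{The Atiyah--Jones theorem}
In this section we prove Theorem \ref{thm:main}. We suppose $\nu>C$ and put $m=\nu-C$. Let $\hM^s\subset\hM$ be the stable locus, and $\hM^{u}\subset\hM^s$ the unobstructed part of it.

By Corollary \ref{cor:BM} and Propositions \ref{prop:unstable} and \ref{prop:obstructed}, $\hM^s$ is a non-empty irreducible local complete intersection of dimension $d+2r$. It is smooth outside a set of codimension at least $m+2$, and so is normal. The map $\hM^s\to\MM_0$ is smooth and surjective, of relative dimension $2r$, and $\MM$ is a fibre bundle over $\Pic^{k_0}\times\C^*$ with fibre $\MM_0$. This proves the first part of the theorem.

For the second, we treat cohomology and the fundamental group separately.

\begin{proposition}\label{prop:cohomology}
For every local system $\LL$ on $P$, the restriction $H^k(P,\LL)\to H^k(\hM^s,\LL)$ is an isomorphism for $k\le m$.
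\end{proposition}
\begin{proof}
The complement of $\hM^u$ in $\hM$ has real codimension at least $m+2$. So for $k\le m$,
\[
H^{BM}_{2\hat d-k}(\hM,\LL)\cong H^{BM}_{2\hat d-k}(\hM^u,\LL)=H^k(\hM^u,\LL).
\]
By Corollary \ref{cor:BM}, restriction from $P$ to $\hM^u$ is an isomorphism in these degrees.

On a local complete intersection, $\LL[\hat d]$ is perverse. Indeed, the inclusion of the complement of a hypersurface is affine, so restricting to the hypersurface lowers perverse degrees by at most one. The cohomology of $\hM^s$ with supports in a closed subvariety thus vanishes in degrees below the complex codimension. As $\hM^s\setminus\hM^u$ has codimension at least $m+2$, restriction from $\hM^s$ to $\hM^u$ is also an isomorphism for $k\le m$.
\end{proof}

\begin{proposition}\label{prop:abelian}
The group $\pi_1\MM_0$ is abelian.
\end{proposition}
\begin{proof}
Let $\MM_f\subset\MM$ be the locus where $\det\rho=f$. It is a bundle over the torus $\Pic^{k_0}$ with fibre $\MM_0$. So it is normal and irreducible, and $\pi_1\MM_0\subset\pi_1\MM_f$. We apply an argument of Nori \cite{Nori} to the characteristic polynomial $\chi\colon\MM_f\to A$.

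\emph{Reducible polynomials.} Since $\sum k_{ia}=0$,
\begin{equation}\label{eq:degD}
\deg D_s=\frac1n\sum_i\sum_{a\le n-s<a'}(k_{ia}-k_{ia'}),\qquad\sum_s\deg D_s=\frac d2 .
\end{equation}
By Lemma \ref{lem:weights}(3), $\deg D_s\ge\nu/n>2g$. So $\OO(D_s)$ has no base points, and $\dim A=d/2-(n-1)(g-1)$.

Suppose that $\chi_a$ is a product of two monic factors. Let $\mu_i^{(1)},\mu_i^{(2)}$ be the valuations of their roots at $z_i$. There are finitely many possibilities for these, and their concatenation is $\le\vec k_i$, by the Newton polygon. The poles of the coefficients of each factor are bounded by rational divisors of non-negative degree, given by \eqref{eq:degD} with $\mu_i^{(j)}$ in place of $\vec k_i$. The factors thus depend on at most
\[
n+\tfrac12\sum_{i,j}[\mu_i^{(j)}]\le n+\tfrac12(d-\nu)
\]
parameters. Hence the closure $A^{\rm red}$ of the set of reducible polynomials has codimension at least $2$. Outside it, Lemma \ref{lem:section} gives local sections of $\chi$, since a pair with irreducible characteristic polynomial is stable.

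\emph{The general fibre.} For $a$ in a dense Zariski open set $A^\circ\subset A\setminus A^{\rm red}$, the curve $\chi_a=0$ is smooth away from the $z_i$, by Bertini's theorem. Moreover, at $z_i$ the roots are Laurent series of valuations $k_{i1},\dots,k_{in}$, and roots of equal valuation have distinct leading coefficients. Shrinking $A^\circ$, we can assume that the normalised spectral curves $\Sigma_a$ form a smooth projective family.

Pairs of type $\bbk$ with polynomial $\chi_a$ are exactly the direct images of line bundles on $\Sigma_a$. Away from the $z_i$ this is standard \cite{BNR}. At $z_i$, the operator $z^{-k_{in}}\rho$ preserves the stalk of $E$, and Fitting's decomposition splits off the part on which it is invertible. That part is a sum of eigenlines, as the eigenvalues are distinct modulo $z$. The other part has the remaining weights as its type, and we continue by induction. It follows that $\chi^{-1}(A^\circ)$ is a bundle over $A^\circ$ whose fibres are compact tori.

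\emph{Conclusion.} As $\MM_f$ is normal and irreducible, $\pi_1\chi^{-1}(A^\circ)\to\pi_1\MM_f$ is onto. The image of the fundamental group of the torus is an abelian normal subgroup, and the quotient by it is a quotient of $\pi_1A^\circ$. The latter group is normally generated by small loops around general points of the hypersurfaces in $A\setminus A^\circ$. These points are not in $A^{\rm red}$, so local sections lift the loops to loops that bound disks in $\MM_f$. The quotient is therefore trivial.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
The group $\pi_1P$ is cyclic by \eqref{eq:pi1}. It is finite, because $H^1(B\GG^1,\Q)=0$ by the independent calculation of Proposition \ref{prop:betti} below. Let $\widetilde P$ be the universal cover, and $\widetilde M$ its restriction to $\hM^s$. Applying Proposition \ref{prop:cohomology} to the regular representation, we see that $\widetilde M\to\widetilde P$ induces isomorphisms on cohomology in degrees $k\le m$, over every field. In particular $\widetilde M$ is connected, and $H_1(\widetilde M,\Z)=0$.

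The fibres of $\hM^s\to\MM_0$ are free quotients by $\boldsymbol\mu_n$ of highly connected spaces. So $\pi_1\hM^s$ is solvable, by Proposition \ref{prop:abelian}. The group $\pi_1\widetilde M$ is solvable and perfect, hence trivial. The relative Hurewicz theorem now shows that $\hM^s\to P$ is $m$-connected.

By Lemma \ref{lem:approx}, the frame bundle over $\hM^s$ has an $(m-1)$-connected total space. Forgetting the two surjections maps it to the frame bundle over $\MM_0$, with highly connected fibres. So $\MM_0\to\BB_0$ is $m$-connected.

Finally, the determinant gives a map of fibrations
\[
\begin{array}{ccccc}
\MM_0&\to&\MM&\to&\Pic^{k_0}\times\C^*\\
\downarrow&&\downarrow&&\downarrow\\
\BB_0&\to&\BB&\to&B\bigl(\mathrm{Map}(S^1\times\Sigma,\C^*)/\C^*\bigr).
\end{array}
\]
Here $\det\colon\GG\to\mathrm{Map}(S^1\times\Sigma,\C^*)$ is onto, since $\det\colon\Gamma_\rho\to\mathrm{Map}(\Sigma,\C^*)$ is onto and $\Gamma^1$ is connected. The right-hand map is the classifying map in rank one. It is a homotopy equivalence, identifying both spaces with the torus of flat $\U(1)$-connections on $S^1\times\Sigma$. Hence $\MM\to\BB$ is $m$-connected.
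\end{proof}

\section{Moduli}
\subsection{Betti numbers}
Let $R=H^*_{\SU(n)}(\prod_i\mathrm{Fl}^{\vec k_i},\Q)$. Let $x_{i1},\dots,x_{in}$ be the Chern roots of the graded pieces of the $i$-th flag, with $x_{ia}$ in the piece of weight $k_{ia}$. Set
\[
w_s=\sum_{i,a}k_{ia}x_{ia}^s\in R^{2s},\qquad s=1,\dots,n-1.
\]
Let $\mathrm{Kos}(x)$ be the Poincar\'e series of the cohomology of the Koszul complex $R\otimes\bigwedge(\xi_1,\dots,\xi_{n-1})$, where $d\xi_s=w_s$ and $\deg\xi_s=2s-1$.

\begin{proposition}\label{prop:betti}
The spaces $B\GG^1$ and $\BB_0$ have Poincar\'e series
\[
\mathrm{Kos}(x)\prod_{s=1}^{n-1}\left(\frac{1+x^{2s+1}}{1-x^{2s}}\right)^{2g+1}.
\]
In particular, $b_1=0$ if $\nu>0$.
\end{proposition}
\begin{proof}
The ring $H^*(B\Gamma^1,\Q)$ is free on the K\"unneth components of $\mathrm{ch}_2,\dots,\mathrm{ch}_n$ of the universal bundle \cite{AB}. For each $s$, there is one generator of degree $2s+2$, there are $2g$ of degree $2s+1$, and there is one of degree $2s$. Rationally, $B\Gamma^1_\rho$ is the product of the Borel construction on $\prod\mathrm{Fl}^{\vec k_i}$ and of Eilenberg--MacLane spaces for the last two kinds of generators. It is therefore formal.

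The space $B\GG^1$ is the homotopy equaliser of the two maps $B\Gamma^1_\rho\to B\Gamma^1$. A model for it is obtained from $H^*(B\Gamma^1_\rho,\Q)$ by adjoining, for each generator of $H^*(B\Gamma^1,\Q)$, a generator of degree one less. Its differential is the difference of the two pull-backs. The Chern characters of the two universal bundles differ by $\sum k_{ia}e^{x_{ia}}$ times the class of a point of $\Sigma$. So this difference is $\pm w_s/s!$ for the generator of degree $2s$, and zero for the others. This gives the series. If $\nu>0$ then $w_1\ne0$, so $b_1=0$.
\end{proof}

By Theorem \ref{thm:main}, this series gives the Betti numbers of $\MM_0$ in degrees less than $\nu-C$. For $n=2$ and $N$ unit charges, $R$ is free over a polynomial ring on one generator of degree $4$, with quotient $H^*((\mathbb P^1)^N)$. Up to sign, $w_1$ restricts to an ample class. By the hard Lefschetz theorem, multiplication by $w_1$ is injective on $R$ in degrees less than $N$. Thus $\mathrm{Kos}(x)=(1+x^2)^{N-1}$ through degree $N$, and we obtain \eqref{eq:rank2}.

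\subsection{Optimality of the range}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $l$ large, and let $f$ have $l$ simple zeros and $l$ simple poles. Put the weight $(1,0,\dots,0)$ at the zeros and $(0,\dots,0,-1)$ at the poles, so that $\nu=2l$ and $d=2l(n-1)$. Let $k_0=0$. Choose the $t_i$ so that the pairs have slope $0$, and call the moduli space $\MM'$. Then move the $t_i$ slightly, so that the slope becomes a small $\mu>0$, and call the moduli space $\MM''$. The orders of the determinant of an invariant subbundle take only finitely many values, so $\MM'$ is an open subset of $\MM''$. Both are smooth, as $g\le1$.

We exhibit a large family in $\MM''\setminus\MM'$. Let $(F,\rho_F)$ be a general pair of rank $n-1$ with $\deg F=-l$, whose weights are obtained from ours by deleting a zero. Its characteristic polynomial is irreducible, and it depends on $2l(n-2)+g+1$ parameters. This follows from Section 5 for $n\ge3$, and is clear for $n=2$. The eigenvalue is a function of degree $l$ on the spectral curve. So a general $c\in\C^*$ is a simple eigenvalue of $\rho_F$ at $l$ points $y_j$, distinct from the $z_i$.

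Let $L$ be a line bundle of degree $0$, and choose non-zero vectors $u_j\in L_{y_j}$ and $v_j\in\ker(\rho_F-c)_{y_j}$. Let $E\supset L\oplus F$ be obtained by allowing a simple pole along $u_j+v_j$ at each $y_j$. Then $c\oplus\rho_F$ makes $E$ a pair of type $\bbk$ with $\deg E=0$.

Its only proper invariant subbundles are $L$ and $F$. For $\MM''$, their slopes are $0$ and $(n\mu-l)/(n-1)$, both less than $\mu$. For $\MM'$, the slope of $L$ equals that of $E$. So the pair lies in $\MM''\setminus\MM'$. Modulo the automorphisms of $L\oplus F$, the choices of $F$, $L$, $c$ and the glueing give
\[
\bigl(2l(n-2)+g+1\bigr)+g+1+(l-1)=\dim\MM''-(l-g)
\]
parameters. Hence $\MM''\setminus\MM'$ has some codimension $c'\le l$, and $H^{2c'}(\MM'',\MM';\Q)\ne0$.

If both $\MM'\to\BB$ and $\MM''\to\BB$ were $(2l+1)$-connected, restriction from $\MM''$ to $\MM'$ would be an isomorphism on $H^k$ for all $k\le2l$. The relative group would then vanish, a contradiction.
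\end{proof}

\section{Monopoles on an interval with prescribed ends}
Proposition \ref{prop:compare} also applies when the diagonal is replaced by a point. It then says that a Hecke modification of large charge joins any two given bundles.

\begin{corollary}
Let $E,E'$ be bundles of rank $n$ with determinant $\Lambda$, and suppose that
\[
\nu>C+h^0(\End E)+h^0(\End E').
\]
Then the meromorphic isomorphisms $\rho\colon E'\dashrightarrow E$ of type $\bbk$ with $\det\rho=f$ form a non-empty irreducible local complete intersection of dimension $d-(n^2-1)(g-1)$.
\end{corollary}
\begin{proof}
Let $J$ be the product of the spaces of surjections onto $E(\ell x_0)$ and $E'(\ell x_0)$. Map it to $S^+$ using a fixed isomorphism between the determinants of cohomology. Then $c=2b+1$, and the defect is at most $e'=h^0(\End E)+h^0(\End E')$. The hypothesis gives $\nu_0>c+e'$. Apply Proposition \ref{prop:compare}, noting that $M_J$ is the product of $J$ and the space in the statement.
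\end{proof}

By \cite[Sec.~6]{CH}, each such $\rho$ is the scattering map of a monopole on the product of an interval and $\Sigma$. So for large charge one can prescribe the holomorphic bundles at both ends, as well as the positions and weights of all the singularities.

\end{document}
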